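\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\HH}{{\mathcal H}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Helly Numbers of Prime and Nonprime Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In 1973, Doignon \cite{doignon} found an analogue of Helly's theorem for
lattice points: finitely many convex sets in $\R^d$ have a point of $\Z^d$ in
common whenever every $2^d$ or fewer of them do. For any set $S\subset\R^d$,
the {\it Helly number\/} $h(S)$ is the least integer that can replace $2^d$ in
this statement when $S$ replaces $\Z^d$, with $h(S)=\infty$ if there is no such
integer. A convex polytope is {\it empty\/} in $S$ if its vertices belong to
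$S$ and it contains no other point of $S$. Hoffman \cite{hoffman} showed that
when $S$ is discrete, $h(S)$ is the supremum of the number of vertices of a
polytope that is empty in $S$.

Let $\PP=\{2,3,5,\dots\}$ be the set of primes; thus $0$, $1$, and the negative
integers count as nonprime. The octagon with vertices
\begin{equation*}
(2,1),\ (3,1),\ (4,2),\ (4,3),\ (3,4),\ (2,4),\ (1,3),\ (1,2),
\end{equation*}
for instance, is empty in $\Z^2\setminus\PP^2$, since its other lattice points
make up the set $\{2,3\}^2$. De Loera, La Haye, Oliveros, and Rold\'an-Pensado
\cite{DLOR} observed that the {\it nonprime grid\/} $(\Z\setminus\PP)^2$ has a
finite Helly number, and they conjectured that the {\it prime grid\/} $\PP^2$
does not. Dillon \cite{dillon} proved their conjecture. He also showed that
$h(\Z^2\setminus\PP^2)$ and $h((\Z\setminus\PP)^2)$ are at most $18$, and he
asked \cite[Problem 1]{dillon} for the values of these two numbers and of their
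analogues in every dimension $d\ge3$. In this paper we answer all parts of that
question. The first of the two families is treated in Section~2.

\begin{theorem}
For every $d\ge1$ we have $h(\Z^d\setminus\PP^d)=d\,2^d$.
\label{complement.thm}
\end{theorem}

The second family behaves quite differently, as we show in Sections 3 and~4.

\begin{theorem}
We have $h((\Z\setminus\PP)^2)=9$, while $h((\Z\setminus\PP)^d)=\infty$ for
every $d\ge3$.
\label{nonprime.thm}
\end{theorem}

\noindent In particular, no Helly-type theorem holds for $(\Z\setminus\PP)^3$,
even though this set has density $1$ in $\Z^3$ and contains the lattice
$4\Z^3$.

For the prime grid itself the Helly number is infinite, and the remaining
question is how soon the large empty polygons appear. Let $g(N)$ be the largest
number of vertices of a polygon in $[1,N]^2$ that is empty in $\PP^2$;
equivalently, $g(N)=h(\PP^2\cap[1,N]^2)$. Dillon's theorem says that $g(N)$
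tends to infinity. His polygons are built, by way of the Maynard--Tao theorem,
from consecutive primes of the form $n-3^{2^i}$, and so those that fit in
$[1,N]^2$ have only $O(\log\log N)$ vertices. By contrast, Balogh,
Gonz\'alez-Aguilar, and Salazar \cite{BGS} showed that the largest empty polygon
determined by $n$ random points in a square has on the order of
$\log n/\log\log n$ vertices on average. In Section~5 we show that the primes
also attain a power of the logarithm.

\begin{theorem}
For all sufficiently large $N$ we have $g(N)\ge(\log N)^{1/20}$.
\label{growth.thm}
\end{theorem}

The proof uses nothing about the primes beyond the prime number theorem,
Mertens's estimates, and the large sieve. We do not expect the exponent
$\frac1{20}$ to be the true one.

Throughout the paper, polygons and polytopes are convex. For a polytope $\Pi$
with vertices in $\Z^d$, we write $X=X(\Pi)$ for the set of lattice points of
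$\Pi$ that are not vertices. We shall often use the fact that a lattice point
lying strictly between two points of $\Pi$ belongs to $X$.

\section{The Complement of the Prime Grid}

We start with the lower bound in Theorem \ref{complement.thm}. The lattice
points in the ball
\begin{equation*}
\sum_{i=1}^d \big(x_i-\tfrac52\big)^2 \le \frac d4+2
\end{equation*}
are of two kinds. Those in the interior form the set $\{2,3\}^d$. Those on the
boundary have one coordinate in $\{1,4\}$ and all the others in $\{2,3\}$, and
there are $d\,2^d$ of them. The latter points are therefore the vertices of a
polytope that is empty in $\Z^d\setminus\PP^d$.

For the upper bound we sort the vertices by parity, as in the usual proof of
Doignon's theorem. The following lemma controls a single parity class.

\begin{lemma}
Let $t\ge4$, and let $a_1,\dots,a_t$ be integers that are all congruent modulo
$2$ but not all congruent modulo $4$. If $(a_i+a_j)/2$ is prime whenever
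$i\ne j$, then all but one of the $a_i$ are equal to one and the same prime.
\label{average.lem}
\end{lemma}

\begin{proof}
The $a_i$ fall into two nonempty classes modulo $4$. Suppose first that they are
odd. The average of two terms from different classes is even, hence equal to
$2$. Therefore the terms in one class all have the same value $a$, and those in
the other class have the value $4-a$. The value of a class with two or more
terms is an odd prime. Since $a$ and $4-a$ cannot both be odd primes, the
assertion follows.

Now suppose that the $a_i$ are even. Averages within a class are even, hence
equal to $2$, while averages between the classes are odd, hence at least $3$. If
each class had two terms, these four terms would have a sum equal to $8$ and
also at least $12$. So one class has a single term. The other has at least three
terms, any two of which add up to $4$, and so they all equal $2$.
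\end{proof}

Let $\Pi$ be empty in $\Z^d\setminus\PP^d$, so that $X\subset\PP^d$. No two
points of $X$ are congruent modulo $2$. Indeed, if two were, then $X$ would
contain three points $z-u$, $z$, $z+u$ with $u$ a primitive vector. An odd
coordinate of $u$ would then give three primes in arithmetic progression with
odd difference, which is impossible. It follows that no two vertices of $\Pi$
are congruent modulo $4$, as we see by considering the points one quarter and
three quarters of the way from one to the other.

Suppose that $t\ge4$ vertices are congruent modulo $2$. Their pairwise midpoints
lie in $\PP^d$. By Lemma \ref{average.lem}, in each coordinate either all $t$
vertices agree modulo $4$, or else one vertex is exceptional and the others
share a prime value. Two vertices that are never exceptional would be congruent
modulo $4$, and so $t\le d+1$. If $t=d+1$, then every coordinate has an
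exceptional vertex and one vertex is never exceptional. That vertex lies in
$\PP^d$, a contradiction. Hence every parity class contains at most
$\max\{d,3\}$ vertices, which proves the upper bound when $d\ge3$.

The case $d=1$ is trivial. When $d=2$ we have $|X|\le4$, so by Pick's formula
nine vertices of $\Pi$ would span a nonagon of area at most
$4+\frac92-1=\frac{15}2$. But the least area of a convex lattice nonagon is
$\frac{21}2$ (see \cite{simpson}). The proof of Theorem \ref{complement.thm} is
complete.

\section{The Nonprime Grid in the Plane}

The nonagon with vertices
\begin{equation*}
(2,0),\ (2,1),\ (1,2),\ (0,2),\ (-1,1),\ (-2,-1),\ (-2,-2),\ (-1,-2),\ (1,-1)
\end{equation*}
has primitive edge vectors and area $\frac{21}2$. It therefore has exactly seven
other lattice points, namely $(0,0)$, $\pm(1,0)$, $\pm(0,1)$, and $\pm(1,1)$.
The map
\begin{equation*}
(i,j)\mapsto(2+9i+2j,\ 52+41i+9j)
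\end{equation*}
has determinant $-1$ and so permutes $\Z^2$. It sends the nine vertices to
\begin{multline*}
\qquad(20,134),\ (22,143),\ (15,111),\ (6,70),\ (-5,20), \\
(-18,-39),\ (-20,-48),\ (-11,-7),\ (9,84),\qquad
\end{multline*}
none of which has a coordinate in $\PP$. It sends the other seven points to
\begin{equation*}
(2,52),\ (11,93),\ (-7,11),\ (4,61),\ (0,43),\ (13,102),\ (-9,2),
\end{equation*}
each of which does. Thus $h((\Z\setminus\PP)^2)\ge9$.

For the upper bound we need two facts about arbitrary lattice polygons. Call the
points of $2\Z^2$ {\it even}. The first fact is known (see \cite{BK}), but the
proof is short.

\begin{lemma}
Every lattice pentagon contains an even point.
\label{pentagon.lem}
\end{lemma}

\begin{proof}
Suppose that some pentagon does not. Two of its vertices are congruent modulo
$2$, so it contains three consecutive lattice points of some line, and that line
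has no even points. After an affine automorphism of $\Z^2$ preserving $2\Z^2$,
the three points are $(a,1)$, $(a+1,1)$, and $(a+2,1)$. The section of the
pentagon by the line $y=2$ lies strictly between two even points $(b,2)$ and
$(b+2,2)$. By convexity, the part of the pentagon with $y\ge2$ lies strictly
between the line through $(a,1)$ and $(b,2)$ and the line through $(a+2,1)$ and
$(b+2,2)$. The lattice points between these lines all lie on one line through
$(a+1,1)$, and so at most one vertex has $y\ge2$. Likewise at most one vertex
has $y\le0$. As at most two have $y=1$, we have a contradiction.
\end{proof}

\begin{lemma}
Let $\Pi$ be a lattice polygon that contains two even points of the line $y=0$,
and suppose that $X(\Pi)$ has no even point on the line $y=2$. Then at most four
vertices of $\Pi$ satisfy $y>0$. If there are four, then two lie on $y=1$ and
two on $y=2$.
\label{cap.lem}
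\end{lemma}

\begin{proof}
The section of $\Pi$ by $y=2$ lies in the closed segment between two consecutive
even points. After a translation and a shear, we may assume that this section is
contained in $[0,2]\times\{2\}$ and that $\Pi$ contains $[0,2]\times\{0\}$. Then
every point of $\Pi$ with $y\ge2$ lies in the strip $0\le x\le2$. It is enough
to rule out the possibility that at least four vertices satisfy $y>0$ and that
one of them, say $v$, has $y\ge3$.

On each of the lines $x=0,1,2$, only the highest point of $\Pi$ can be a vertex
with $y>0$. Any other vertex with $y>0$ lies on $y=1$ outside the strip, and
there is at most one such vertex on each side, since the section by $y=1$ meets
the strip. By symmetry we may assume that there is a vertex $(x_0,1)$ with
$x_0\le-1$. Joining it to a point $(x,y)$ of $\Pi$ with $y\ge2$, we find that
$x\ge y-2$.

If there is also a vertex on $y=1$ to the right of the strip, then likewise
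$x\le4-y$, and so $v=(1,3)$. The segments from $v$ to the two outer vertices
must then pass through $(0,2)$ and $(2,2)$. These are the highest points of
$\Pi$ on $x=0$ and $x=2$, and they are not vertices. Thus only three vertices
satisfy $y>0$.

Otherwise the vertices in question are $(x_0,1)$, $(0,y_0)$, $(1,y_1)$, and
$(2,y_2)$, where $y_0\le2$. The slopes of the three segments joining them in
this order are strictly decreasing. The first slope is at most $1$ and the other
two are integers, so $y_2\le y_1\le y_0\le2$. This contradicts the existence
of~$v$.
\end{proof}

By a change of coordinates, Lemma \ref{cap.lem} applies on either side of any
line through two even points of $\Pi$.

From now on, let $\Pi$ be a polygon that is empty in $(\Z\setminus\PP)^2$. No
vertex has a prime coordinate, whereas every point of $X$ has one. In
particular, every even point of $X$ lies on $x=2$ or on $y=2$.

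\begin{lemma}
If $X$ has two even points on the line $x=2$, then $\Pi$ has at most nine
vertices.
\label{vertical.lem}
\end{lemma}

\begin{proof}
We may take the two points to be $(2,n)$ and $(2,n+2)$. We show that at most
four vertices have $x<2$ and at most five have $x>2$.

If $(0,2)\notin X$, the first claim follows from Lemma \ref{cap.lem}. If
$(0,2)\in X$, then the midpoints $(1,\frac n2+1)$ and $(1,\frac n2+2)$ lie in
$X$. Both second coordinates must be prime, so $n=2$. The section of $\Pi$ by
$x=1$ contains $(1,2)$ and cannot extend above $(1,4)$, since $(1,4)\notin X$.
As $(2,4)\in\Pi$, every vertex with $x\le1$ has $y\le4$, and at most one of them
has $y=4$. The others have $y\le1$. These others and the point $(1,2)$ are
pairwise incongruent modulo $2$, since a lattice midpoint would be a point of
$X$ with both coordinates at most $1$. So there are at most three of them, which
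proves the first claim.

For the second claim we distinguish three cases.

Suppose that $(4,2)\notin X$. Since no vertex lies on $x=3$, Lemma \ref{cap.lem}
shows that at most three vertices have $x>2$. In the remaining two cases
$(4,2)\in X$, and so the section of $\Pi$ by $x=4$ is contained in
$\{4\}\times[1,4]$.

Suppose that $(4,2)$ and $(6,2)$ both lie in $X$. Taking midpoints on the line
$x=4$ gives $n=2$ as before. As $(2,4)\in\Pi$, every vertex with $x\ge4$ has
$y\le4$, and at most one of them has $y=4$. Moreover $(2,0)\notin X$, since the
midpoint of $(2,0)$ and $(6,2)$ is $(4,1)$. Lemma \ref{cap.lem}, applied to the
line $y=2$, now shows that at most four vertices have $y<2$. This gives at most
five vertices with $x>2$.

Suppose finally that $(4,2)\in X$ but $(6,2)\notin X$. If $(4,4)\in\Pi$, we
apply Lemma \ref{cap.lem} to the line $x=4$. Since no vertex lies on $x=5$,
there are at most three vertices with $x>4$, besides at most two with $x=4$. So
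assume that $(4,4)\notin\Pi$; then the only possible vertex with $2<x<6$ is
$(4,1)$. The section of $\Pi$ by $x=6$ lies in the closed segment between two
even points $(6,m)$ and $(6,m+2)$. Put
\begin{equation*}
\delta(x,y)=y-n-\tfrac14(m-n)(x-2).
\end{equation*}
At a lattice point, $\delta$ is a multiple of $\frac12$, and it is an integer if
$x$ is even. Every point of $\Pi$ with $x\ge6$ satisfies $0\le\delta\le2$. Each
of the five lines $\delta=0,\frac12,1,\frac32,2$ meets $\Pi$ at $x=2$, and so
carries at most one vertex with $x>2$. If more than five vertices had $x>2$,
then each of these lines would carry one with $x\ge6$, and $(4,1)$ would be a
vertex with $\delta\le-1$ or $\delta\ge3$. The vertices with $\delta=\frac12$
and $\delta=\frac32$ have odd nonprime first coordinates, which are thus at
least $9$. If $\delta(4,1)\le-1$, the segment from $(4,1)$ to the first of them
crosses $x=6$ at a point where $\delta\le-1+\frac25\cdot\frac32<0$. If
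$\delta(4,1)\ge3$, the segment to the second similarly crosses $x=6$ at a point
where $\delta>2$. Both are impossible.
\end{proof}

We can now finish the planar case of Theorem \ref{nonprime.thm}. Suppose that
$\Pi$ has at least ten vertices. By Lemma \ref{vertical.lem} and its mirror
image, $X$ has at most one even point on each of the lines $x=2$ and $y=2$. On
the other hand, $\Pi$ contains two disjoint lattice pentagons, and hence two
even points by Lemma \ref{pentagon.lem}. We can therefore choose a line that
passes through two even points of $\Pi$ and through all the even points of $X$.
Take temporary lattice coordinates $(i,j)$, with the same even points, in which
this line is $j=0$. Lemma \ref{cap.lem}, applied on both sides, shows that $\Pi$
has exactly ten vertices, and that they have the form $(l_j,j)$ and $(r_j,j)$
with $l_j<r_j$ and $-2\le j\le2$.

The second differences of $l_j$ are at least $1$, and those of $r_j$ are at most
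$-1$. Hence the lengths $w_j=r_j-l_j$ satisfy $w_j\ge5-j^2$. We claim that there
are integers $s$ and $t$ with
\begin{equation*}
l_{-1}<s<r_{-1}-2, \qquad l_1<t<r_1-2, \qquad s+t \text{ odd}.
\end{equation*}
This is clear if $w_1$ or $w_{-1}$ exceeds $4$. If both equal $4$, then $w_0=5$
because $w_0+w_2-2w_1\le-2$. In that case $l_{-1}+l_1-2l_0=1$, and we may take
$s=l_{-1}+1$ and $t=l_1+1$.

Since $2l_0+3\le s+t\le2r_0-7$, the set $X$ contains four consecutive points of
the row $j=0$ starting at $i=\frac12(s+t-1)$. It also contains three consecutive
points of the row $j=-1$ starting at $i=s$, and three of the row $j=1$ starting
at $i=t$. One of the two middle points of the four is even; call it $o$, and
call the other one $o+u$. These ten points form the set
\begin{equation*}
(o+H)\cup(o+u+H), \qquad H=\{0,\pm u,\pm v,\pm(u-v)\},
\end{equation*}
for a suitable vector $v$ such that $u$ and $v$ are a basis of $\Z^2$.

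Return to the original coordinates, and write $u=(u_1,u_2)$. The points $o$ and
$o+2u$ are both even points of $X$. Interchanging $x$ and $y$ if necessary, we
may assume that $o=(2,n)$ and that $o+2u$ lies on $y=2$, with $u_1\ne0$ and
$2u_2=2-n\ne0$. The set $H$ contains a vector $e=(e_1,e_2)$ with $e_1$ odd and
negative and $e_2$ even. The point $o+e$ of $X$ has first coordinate at most
$1$, so its second coordinate is an even prime. Thus $e_2=2-n=2u_2$. In
particular $e\ne\pm u$, and so
\begin{equation*}
\pm1=e_1u_2-e_2u_1=u_2(e_1-2u_1).
\end{equation*}
It follows that $u_2=\pm1$ and $2u_1\le e_1+1\le0$, whence $u_1<0$. Now the
points $o+u$ and $o+u+e$ of $X$ have first coordinates at most $1$, and their
second coordinates are $2-u_2$ and $2+u_2$. One of these is $1$, so one of the
two points has no prime coordinate. This contradiction shows that
$h((\Z\setminus\PP)^2)=9$.

\section{The Nonprime Grid in Higher Dimensions}

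When $d\ge3$, we can use one coordinate to remove all the unwanted points of a
planar polygon. We need the following case of the theorem of Green, Tao, and
Ziegler on linear forms in the primes \cite{GT1,GT2,GTZ}. For every finite
nonempty set $J$ of nonnegative integers there is a constant $c_J>0$ such that
\begin{equation}
\#\{(a,b)\in\Z^2\colon 1\le a,b\le Q,\ a+jb\in\PP \text{ for all } j\in J\}
\sim c_J\frac{Q^2}{(\log Q)^{|J|}}
\label{GTZ}
\end{equation}
as $Q\to\infty$.

Following Jarn\'\i k \cite{jarnik}, place the primitive vectors in a large
square centered at the origin end to end, in order of their arguments. The
result is a lattice polygon with as many vertices as we please. Let $\Pi$ be its
dilate by the factor $4$, so that no vertex of $\Pi$ has a prime coordinate.
Choose an affine function $\phi$ with integer coefficients that takes distinct
nonnegative values at the lattice points of $\Pi$, and put $J=\phi(X(\Pi))$.

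For each vertex $v$, the count (\ref{GTZ}) for $J\cup\{\phi(v)\}$ is of smaller
order than the count for $J$. Hence there are integers $a$ and $b$ such that
$a+b\phi(z)$ is prime for every $z\in X(\Pi)$ and nonprime for every vertex $z$.
Consider the image of $\Pi$ under the affine map
\begin{equation*}
z\mapsto(z,\ a+b\phi(z),\ 0,\dots,0)\in\R^d.
\end{equation*}
Its lattice points are the images of the lattice points of $\Pi$. Its vertices
have no prime coordinate, and all its other lattice points have a prime third
coordinate. It is therefore empty in $(\Z\setminus\PP)^d$, which completes the
proof of Theorem~\ref{nonprime.thm}.

\section{Large Empty Polygons in the Prime Grid}

Like Dillon \cite{dillon}, we look for polygons in a thin strip of slope $1$.
We choose two random short intervals and reveal the primes in them a few at a
time. We then couple the two choices so that the product of the two sets of
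primes meets the strip only in points that we have placed along a parabola. The
use of an upper bound sieve to show that the primes in short intervals form many
different patterns appears, for example, in the work of Hildebrand and Maier
\cite{HM}.

Let $N$ be large and put $D=\log N$. We write $U\approx V$ to mean that
$U=VD^{o(1)}$ as $N\to\infty$, and $[L]$ for $\{1,\dots,L\}$. Our parameters are
\begin{gather*}
k=\lceil D^{0.05}\rceil, \qquad K=\lceil D^{0.106}\rceil, \qquad
L=\lceil 4KD\rceil\approx D^{1.106}, \qquad \Delta=D/(\log D)^3, \\
R=\lceil D^{0.156}\rceil, \qquad W=R^4\approx D^{0.624}, \qquad
\ell=L/\sqrt R\approx D^{1.028}, \\
\rho=D^{-0.027}, \qquad T=\lceil 16k/\rho\rceil\approx D^{0.077}.
\end{gather*}
Here $k$ will be the number of vertices, $L$ the length of the intervals, and
$W$ the width of the strip. The first lemma contains all the number theory that
we need.

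\begin{lemma}
There are numbers $K_1\approx K$ and $\beta\approx K/D$, a random integer $n$,
and a subset $A$ of $S=\{y\in[L]\colon n+y\in\PP\}$ determined by $n$, with the
following properties.
\begin{enumerate}\renewcommand{\labelenumi}{{\it\alph{enumi}.}}
\item We always have $|S|\le K_1$, $|A|=K$, and $n+A\subset[1,N]$, and distinct
elements of $A$ differ by more than $\Delta$.
\item For every $F\subset[L]$ we have $\Pr(F\subset S)\le\beta^{|F|}$.
\end{enumerate}
\label{window.lem}
\end{lemma}

\begin{proof}
The large sieve \cite{MV} states that a set of integers in $[1,N]$ that omits
$f_p<p$ residue classes modulo each prime $p$ has at most $2N/\Sigma$ elements,
where $\Sigma$ is the sum of $\prod_{p\mid q}f_p/(p-f_p)$ over the squarefree
$q\le\sqrt N$. Let $I$ be the set of integers in $(\sqrt N,N]$. We claim that if
$F\subset[L]$ has $f\ge1$ elements, then
\begin{equation}
\#\{n\in I\colon n+F\subset\PP\}\le4N\Big(\frac{8f\log L}D\Big)^f.
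\label{sieve}
\end{equation}
Put $z=N^{1/(4f)}$. If $z\le L$ the claim is trivial. Otherwise take $f_p=f$ for
$L<p\le z$ and $f_p=0$ for the other primes. Form a random squarefree integer
$q$ by including each prime $p$ independently with probability $f_p/p$. By
Mertens's estimates, $\E\log q\le f\log z=\frac14\log N$, and so
\begin{equation*}
\Sigma=\Pr(q\le\sqrt N)\prod_{L<p\le z}\Big(1-\frac fp\Big)^{-1}
\ge\frac12\prod_{L<p\le z}\Big(1-\frac1p\Big)^{-f}
\ge\frac12\Big(\frac{\log z}{2\log L}\Big)^f.
\end{equation*}
This proves (\ref{sieve}).

Call a prime $p\in(\sqrt N+L,N]$ isolated if there is no prime in
$(p,p+\Delta]$. By (\ref{sieve}) with $f=2$, only $O(N/(D\log D))$ primes in
this range fail to be isolated, so there are at least $N/(2D)$ isolated primes.
Choose $n$ uniformly from $I$. The number of isolated primes in $n+[L]$ has mean
at least $L/(2D)\ge2K$ and never exceeds $2L/\Delta$. It is therefore at least
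$K$ with probability at least $\eta=K\Delta/(2L)\approx1$. Also $\E|S|\le2L/D$,
so $|S|$ exceeds $K_1=4L/(\eta D)$ with probability at most $\eta/2$.

Now condition $n$ on the event, of probability at least $\eta/2$, that
$|S|\le K_1$ and that $n+[L]$ contains at least $K$ isolated primes. Let $n+A$
consist of the first $K$ of these. Then (a) holds. By (\ref{sieve}), part (b)
holds with $\beta=128K_1(\log L)/(\eta D)$ when $1\le|F|\le K_1$, and it is
trivial for all other $F$.
\end{proof}

Put $\theta=e^2\beta\approx D^{-0.894}$. We explore $S$ in rounds, keeping a
{\it history\/} $\HH$ of the results and a set $F$, initially empty, of the
points found to lie in $S$. Each round has two stages.
\begin{itemize}
\item {\it Sampling.} Choose a uniformly random element of $A$ (repetitions
being allowed), record its value, and add it to $F$.
\smallskip
\item {\it Questioning.} As long as there is a set $G\subset[L]\setminus F$ with
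one or two elements such that $\Pr(G\subset S\mid\HH)>\theta^{|G|}$, take the
first such $G$ in some fixed order and record whether $G\subset S$. If the
answer is yes, add $G$ to $F$.
\end{itemize}
No set is asked about twice, so each round ends. (Conditioning on sets that are
too likely is a familiar device in the study of sunflowers; see \cite{ALWZ}.)
Write
\begin{equation*}
\sigma(z)=\Pr(z\in S\mid\HH) \quad\text{and}\quad \mu(y)=\Pr(y\in A\mid\HH).
\end{equation*}
We regard $\mu$ as a measure on $[L]$ of total mass $K$; the next sample has
distribution $\mu/K$. At the beginning of every round we have
\begin{equation}
\mu(z)\le\sigma(z)\le\theta \quad\text{and}\quad
\Pr(\{y,z\}\subset S\mid\HH)\le\theta^2 \qquad (y,z\notin F,\ y\ne z).
\label{spread}
\end{equation}
We let $F_t$ and $\mu_t$ denote the values of $F$ and $\mu$ after $t$ rounds.

The next lemma finds a history after which $\mu$ changes slowly. Its part (c) is
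a version of the pinning lemma of Montanari \cite{montanari} and of Raghavendra
and Tan \cite{RT}.

\begin{lemma}
There are an integer $m\ge0$ and a possible history $\HH_*$ of $m$ rounds, with
associated set $F_*$ and measure $\mu_*$, such that the following hold.
\begin{enumerate}\renewcommand{\labelenumi}{{\it\alph{enumi}.}}
\item We have $|F_*|\le K/4$.
\item Distinct elements of $F_*$ differ by more than $W$.
\item If $\Lambda_t=\{y\colon \mu_{m+t}(y)<\frac12\mu_*(y)\}$, then
$\sum_{0\le t<T}\E\big(\mu_*(\Lambda_t)\mid\HH_*\big)\le\rho TK/16$.
\end{enumerate}
\label{history.lem}
\end{lemma}

\begin{proof}
Let $B=\lceil D^{0.028}\rceil$ and $M=BT\approx D^{0.105}$. Let $r$ be the
number of points added to $F$ by questioning during the first $M$ rounds. We
estimate the entropy of the history of these rounds in two ways.

By the chain rule, this entropy is the expected sum of the entropies of the
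individual results, each taken conditionally on the preceding history. A sample
contributes at most $\log L$. A question whose answer is yes with probability
$p>\theta^{|G|}$ contributes at most $p\log(e/p)\le p|G|\log(e/\theta)$, and
$p|G|$ is the expected number of points that it adds to $F$. Since
$\log(e/\theta)=\log(1/\beta)-1$, the entropy is at most
\begin{equation*}
M\log L+\big(\log(1/\beta)-1\big)\E r.
\end{equation*}
On the other hand, by Lemma \ref{window.lem}(b) each history has probability at
most $\beta^{|F_M|}\le\beta^r$, so the entropy is at least $\log(1/\beta)\E r$.
Hence $\E r\le M\log L$, and
\begin{equation}
\E|F_M|\le M(1+\log L)=o(K).
\label{fewpoints}
\end{equation}

For each $y$, the sequence $\mu_t(y)$ is a martingale. Thus
$\Phi_t=\E\sum_y\mu_t(y)\log\mu_t(y)$ is nondecreasing, and it lies between
$-K\log L$ and $0$. Choose $m\in\{0,T,\dots,M-T\}$ with
$\Phi_{m+T}-\Phi_m\le K(\log L)/B$. The function $\psi(x)=x\log x-x+1$ is
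nonnegative, and it exceeds $\frac17$ for $0\le x\le\frac12$. By the martingale
property,
\begin{equation*}
\Phi_{m+t}-\Phi_m=\E\sum_{y\colon\mu_m(y)>0}\mu_m(y)\,
\psi\Big(\frac{\mu_{m+t}(y)}{\mu_m(y)}\Big)
\ge\frac17\E\mu_m\big(\{y\colon\mu_{m+t}(y)<\tfrac12\mu_m(y)\}\big).
\end{equation*}
Averaged over the histories of $m$ rounds, the sum in (c) is therefore at most
$7TK(\log L)/B=o(\rho TK)$. By this bound, (\ref{fewpoints}), and Markov's
inequality, a random history of $m$ rounds satisfies (a) and (c) with
probability $1-o(1)$. By Lemma \ref{window.lem}(b), it violates (b) with
probability at most $LW\beta^2\approx D^{-0.058}$.
\end{proof}

Fix such a history $\HH_*$. We next match a portion of $\mu_*$ with itself along
a parabola. Since $\mu_*$ may be irregular, we first look for a scale at which
it is not too concentrated.

\begin{lemma}
There is a measure $\omega$ on $[L]^2$ with the following properties.
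\begin{enumerate}\renewcommand{\labelenumi}{{\it\alph{enumi}.}}
\item Its total mass is at least $\rho K$, and both of its marginals are at most
$\mu_*$.
\item If $(y,y')$ is in its support, then $1\le y'-y\le W$, and both $\mu_*(y)$
and $\mu_*(y')$ lie between $K/(4L)$ and $\theta$.
\item Any three or more points of its support whose first coordinates differ
pairwise by at least $\ell$ are the vertices of a polygon.
\end{enumerate}
\label{matching.lem}
\end{lemma}

\begin{proof}
For $0\le j\le4$, divide the positive integers into consecutive cells of length
$R^j$, and let $a_j(y)$ be the average of $\mu_*$ over the cell containing $y$.
Discard the points $y$ that lie in $F_*$, those with $\mu_*(y)<K/(4L)$, and
those with $a_4(y)<K/(8L)$. Each of these three sets has measure at most $K/4$.
The remaining points satisfy $a_0(y)\le\theta$ by (\ref{spread}), and hence
$a_0(y)\le\gamma^4a_4(y)$, where
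\begin{equation*}
\gamma=(8L\theta/K)^{1/4}\approx D^{0.0265}.
\end{equation*}
So for some $j\in\{0,1,2,3\}$, the remaining points with
$a_j(y)\le\gamma a_{j+1}(y)$ have measure at least $K/16$. Let $\nu$ be the
restriction of $\mu_*$ to these points. Put $s=R^j$ and $w=Rs$, and call the
cells of lengths $s$ and $w$ small and large, respectively. Whenever a small
cell $c$ lies in a large cell $C$, we have
\begin{equation}
\nu(c)\le\gamma\mu_*(C)/R.
\label{cells}
\end{equation}

Give the weight $\nu(y)\nu(y')/\mu_*(C)$ to each pair $y<y'$ of points in the
support of $\nu$ that lie in the same large cell $C$. By the Cauchy--Schwarz
inequality, $\sum_C\nu(C)^2/\mu_*(C)\ge K/256$. By (\ref{cells}), the terms with
$y=y'$ contribute at most $\gamma K/R=o(K)$ to this sum. The total weight is
therefore at least $K/1024$. Each of our pairs satisfies
\begin{equation}
is\le y'-y-w(y/L)^2<(i+1)s
\label{parabola}
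\end{equation}
for one of the $2R$ integers $i$ with $-R\le i<R$. Keep only the pairs belonging
to the value of $i$ with the greatest total weight, and multiply their weights
by $R/(2\gamma)$. This defines $\omega$, and (b) is clear.

The mass of $\omega$ is at least $K/(4096\gamma)\ge\rho K$. If either $y$ or
$y'$ is fixed, then (\ref{parabola}) confines the other to two small cells.
Hence both marginals of $\omega$ are at most $\nu$ by (\ref{cells}), which
proves (a). Finally, suppose that $y_2-y_1$ and $y_3-y_2$ are at least $\ell$.
At $y_2$, the graph of $y+w(y/L)^2$ lies below its chord over $[y_1,y_3]$ by
\begin{equation*}
w(y_2-y_1)(y_3-y_2)/L^2\ge w/R=s.
\end{equation*}
Therefore, of three points with these first coordinates that satisfy
(\ref{parabola}), the middle one lies strictly below the segment joining the
other two. This proves (c).
\end{proof}

We can now prove Theorem \ref{growth.thm}. Starting from $\HH_*$, we run two
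copies of the exploration for $T$ more rounds, writing $F'$, $\mu'$, and so on
for the objects in the second copy. Some rounds will produce a pair $(y,y')$
that we call a {\it success}. Suppose that $t$ of these rounds have been
completed. If there have already been $k$ successes, put $\pi=0$. Otherwise let
$\pi$ be the restriction of $\omega/(2K)$ to the pairs $(y,y')$ such that
\begin{equation*}
y\notin F\cup\Lambda_t, \qquad y'\notin F'\cup\Lambda'_t,
\end{equation*}
and $y$ is at distance at least $\ell$ from the first coordinate of every
earlier success. The total mass $|\pi|$ is at most $\frac12$, and by the
definition of $\Lambda_t$ the marginals of $\pi$ satisfy $\pi_1\le\mu/K$ and
$\pi_2\le\mu'/K$.

With probability $\pi(y,y')$, take $y$ and $y'$ as the two samples and declare
$(y,y')$ a success. With the remaining probability $1-|\pi|$, draw the two
samples independently from the distributions
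\begin{equation*}
\frac{\mu/K-\pi_1}{1-|\pi|} \quad\text{and}\quad \frac{\mu'/K-\pi_2}{1-|\pi|}.
\end{equation*}
Then carry out the questioning independently in the two copies, each answer
being drawn according to its conditional probability given the history of its
own copy. Each copy, viewed alone, has the law of the original exploration
conditioned on $\HH_*$. After the $T$ rounds, draw $n$ and $n'$ independently
from their conditional distributions given the two final histories.

Let $Z\le k$ be the number of successes, and let $Y$ be the number of pairs
$(z,z')\in S\times S'$ in the strip $1\le z'-z\le W$. The successes are distinct
points of $A\times A'$ in this strip, so $Y\ge Z$. We shall show that $Y=Z=k$
with positive probability.

First we count the successes. By Lemma \ref{window.lem}(a), an interval of
length $2\ell$ has $\mu_*$-measure at most $2\ell/\Delta+1$. By Lemma
\ref{matching.lem}, the pairs excluded in the definition of $\pi$ thus have
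$\omega$-measure at most
\begin{equation*}
\mu_*(\Lambda_t)+\mu_*(\Lambda'_t)+2K_1\theta+k(2\ell/\Delta+1).
\end{equation*}
The last two terms together are $\approx D^{0.078}$, while
$\rho K\approx D^{0.079}$. As long as there have been fewer than $k$ successes,
we therefore have
\begin{equation*}
|\pi|\ge\frac\rho4-\frac{\mu_*(\Lambda_t)+\mu_*(\Lambda'_t)}{2K}.
\end{equation*}
Since $\E Z$ is the sum of $\E|\pi|$ over the $T$ rounds, Lemma
\ref{history.lem}(c) gives
\begin{equation*}
\frac{\rho T}{16}\ge k\ge\E Z\ge\frac{\rho T}4\Pr(Z<k)-\frac{\rho T}{16},
\end{equation*}
and so
\begin{equation}
\Pr(Z=k)\ge\tfrac12.
\label{successes}
\end{equation}

Next we count all the points in the strip, by following the quantity
\begin{equation*}
\Psi=\sum_{1\le z'-z\le W}\sigma(z)\sigma'(z').
\end{equation*}
Its expected final value is $\E Y$. Its initial value is at most $2K_1W\theta$:
by Lemma \ref{history.lem}(b), each term has $z\notin F_*$ or $z'\notin F_*$,
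and we can apply (\ref{spread}) and the bound $\sum_z\sigma(z)\le K_1$.

Consider a single round, conditionally on everything that precedes it. Let
\begin{equation*}
\sigma(z\mid y)=\Pr(z\in S,\ y\in A\mid\HH)/\mu(y)
\end{equation*}
be the value of $\sigma(z)$ just after $y$ is sampled. Its mean over the sample
$y$ is $\sigma(z)$. Because the two copies are questioned independently, the
expected value of $\sigma(z)\sigma'(z')$ at the end of the round is the mean of
$\sigma(z\mid y)\sigma'(z'\mid y')$ over the pair of samples. If $z\in F$ or
$z'\in F'$, then one of the factors is identically $1$, and this mean is just
$\sigma(z)\sigma'(z')$. For the other pairs $(z,z')$, the mean is at most
\begin{equation}
\frac{\sigma(z)\sigma'(z')}{1-|\pi|}
+\sum_{y,y'}\pi(y,y')\,\sigma(z\mid y)\,\sigma'(z'\mid y').
\label{increment}
\end{equation}

We sum (\ref{increment}) over the pairs in the strip with $z\notin F$ and
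$z'\notin F'$. By (\ref{spread}), the products $\sigma(z)\sigma'(z')$ add up to
at most $K_1W\theta$. Dividing them by $1-|\pi|$ thus increases their sum by at
most $2|\pi|K_1W\theta$. For the second term, fix $(y,y')$ in the support of
$\pi$. Then $y\notin F$ and $\mu(y)\ge\frac12\mu_*(y)\ge K/(8L)$, so
(\ref{spread}) gives
\begin{equation*}
\sigma(z\mid y)\le\theta_1=8L\theta^2/K\approx D^{-0.788}
\qquad (z\notin F,\ z\ne y),
\end{equation*}
and similarly in the second copy. In the sum of
$\sigma(z\mid y)\sigma'(z'\mid y')$, the terms with $z'\ne y'$ therefore
contribute at most $K_1W\theta_1$, and those with $z'=y'$ and $z\ne y$
contribute at most $W\theta_1$. The one remaining term equals $1$. Altogether,
the expected increase of $\Psi$ in this round is at most $(1+\ep)|\pi|$, where
\begin{equation*}
\ep=2K_1W(\theta+\theta_1)\approx D^{-0.058}.
\end{equation*}
Summing over the rounds gives $\E Y\le2K_1W\theta+(1+\ep)\E Z$, and hence
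\begin{equation*}
\E(Y-Z)\le2K_1W\theta+k\ep\approx D^{-0.008}.
\end{equation*}

Since $Y-Z$ is a nonnegative integer, this bound and (\ref{successes}) show that
some outcome has $Y=Z=k$. In that outcome the successes are the vertices of a
$k$-gon, by Lemma \ref{matching.lem}(c). This polygon lies in $[1,L]^2$ and in
the strip, so it contains no other point of $S\times S'$. Its translate by
$(n,n')$ is therefore empty in $\PP^2$, and it lies in $[1,N]^2$ by Lemma
\ref{window.lem}(a). Thus $g(N)\ge k$, and Theorem \ref{growth.thm} is proved.

We remark that the comparison with random point sets suggests that
$g(N)=(\log N)^{1+o(1)}$. Our argument does not reach the exponent $1$, and it
gives no upper bound for $g(N)$.

\end{document}
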